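\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Am}{\mathcal{M}}
\newcommand{\ew}{{\rm ew}}
\newcommand{\SM}{{\rm SM}}

\begin{document}

\title{A semileptonic sum rule and a sharp bound on new physics in
$B_d\to\phi(\eta^{(\prime)},\pi,\omega)$ decay modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the electroweak amplitude of $B\to\phi M$, with
$M=\eta^{(\prime)},\pi,\omega$, is a fixed linear combination of the vector and
axial amplitudes of $B\to M\ell^+\ell^-$. The relation holds in the standard
model and for arbitrary flavor changing $Z$ couplings, including those of vector
like down quarks. It implies
$\Gamma_{\ew}(B\to\phi M)\le\frac{20\pi^2}{3}f_\phi^2\,
d\Gamma(B\to M\ell^+\ell^-)/dq^2$, with the nonresonant spectrum taken at
$q^2=m_\phi^2$. No form factor, CKM element or new coupling enters. The constant
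is optimal, and for pseudoscalar $M$ the standard model already reaches about
$90\%$ of the bound. For singlet down quarks we also find the full range of the
electroweak rate at a given $\Br(B_d\to\mu^+\mu^-)$. The recent LHCb result limits
its enhancement in the pseudoscalar modes to a factor of about $1.6$, and the
largest allowed couplings suppress it. With stated allowances for hadronic terms,
we obtain upper limits on all four branching fractions that lie $4$ to $15$ times
below the direct searches.
\end{abstract}
\maketitle

\section{Introduction}

The standard model (SM) has no flavor changing neutral currents at tree level, so
rare $B$ decays are a natural place to look for new physics (NP). The modes
$B_d\to\phi M$ with $M=\eta^{(\prime)},\pi^0,\omega$ are suppressed further by the
OZI rule. This gives electroweak penguins a leading role in them \cite{EWP}. Their
SM branching fractions are of order $10^{-9}$, whereas the limits are \cite{PDG}
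\begin{equation}
\begin{aligned}
\Br(B_d\to\phi\eta)&<5\times10^{-7},& \Br(B_d\to\phi\eta')&<5\times10^{-7},\\
\Br(B_d\to\phi\pi^0)&<1.5\times10^{-7},& \Br(B_d\to\phi\omega)&<7\times10^{-7}.
\end{aligned}\label{limits}
\end{equation}

This gap has long been seen as room for the tree level $Z$ exchange of the vector
like down quark (VLDQ) model \cite{GL,GM,MMG}. With the constraints of 2004,
Ref.~\cite{GM} found $\Br(B_d\to\phi\pi^0)$ as large as $2.1\times10^{-7}$.
Mohapatra \cite{Moh} treated all four modes. He constrained the $Zbd$ coupling to
$|U_{bd}|\le2.2\times10^{-4}$ and reported sizeable effects at benchmark points.
In that work the pseudoscalar modes arise from $\omega$--$\phi$ mixing, and the
direct transition $Z^*\to s\bar s$ is not included in them. For $b\to s$ decays,
semileptonic data have been used to limit $Z$ penguins in hadronic modes
\cite{BFRS,HSV}. These analyses pass through fitted couplings and computed
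hadronic matrix elements.

In this paper we eliminate both. The electroweak amplitude, which carries the
direct $Z$ contribution, is shown to obey the sum rule (\ref{sumrule}). The sum
rule gives the optimal inequality (\ref{bound}) for any left or right handed
$Zbd$ coupling. In the VLDQ model it also gives the identity (\ref{identity}),
which replaces the scan over $|U_{bd}|$ and its phase.

Dividing a nonleptonic rate by a semileptonic spectrum is Bjorken's idea, proposed
for charged currents \cite{Bj}. Our inequality is similar in spirit to the
Grossman--Nir bound \cite{GN}. One term of the sum rule, the photon pole in
transverse amplitudes, was found by Beneke, Rohrer and Yang \cite{BRY}. The
three-gluon nature of OZI suppression is classical, and our use of measured
$\omega$ rates follows Gronau and Rosner \cite{GR}. To our knowledge
Eqs.~(\ref{sumrule}), (\ref{bound}) and (\ref{identity}) are new.

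The paper is arranged as follows. In section \ref{SMP} we derive the sum rule in
the SM and include $\omega$--$\phi$ mixing. In section \ref{NPC} we add the $Z$
couplings, prove the bounds and apply them to the four modes. Section \ref{CON}
concludes. The appendices contain checks and input parameters.

\section{Standard Model Predictions}\label{SMP}

We normalize the local $b\to d\ell^+\ell^-$ Hamiltonian as
\begin{equation}
\mathcal H_{\rm eff}=-\frac{G_F}{\sqrt2}\,[\bar d\gamma^\mu(1-\gamma_5)b]\,
[\bar\ell\gamma_\mu(c_V+c_A\gamma_5)\ell],\qquad
c_{V,A}=\frac{\alpha}{2\pi}\lambda_t\,C_{9,10},\label{Heff}
\end{equation}
where $\lambda_t=V_{tb}V_{td}^*$. The ideally mixed vector mesons are
$\phi_s=s\bar s$ and $\omega_q=(u\bar u+d\bar d)/\sqrt2$. Up to a phase,
\begin{equation}
\langle\phi_s|\bar s\gamma^\mu s|0\rangle=f_\phi m_\phi\,\epsilon^{*\mu},\qquad
\langle\phi_s|\bar s\gamma^\mu\gamma_5s|0\rangle=0 .\label{fphi}
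\end{equation}
We write $s_W^2=\sin^2\theta_W$ and keep the lowest order in the electroweak
couplings at which each contribution appears.

\section*{\boldmath Diagrams that produce the $\phi_s$}

The amplitude for $\bar B\to\phi_sM$ follows from a Green function containing the
current $j^\mu=\bar s\gamma^\mu s$. The quark line through $j^\mu$ closes into a
loop $L$. It could be part of the $b\to d$ line only through the doubly flavor
changing chain $b\to s\to d$, which we neglect. In every other diagram, $L$ can be
separated from the $b\to d$ line by cutting boson lines alone. Two selection rules
restrict such cuts.

(i) A cut with exactly one gluon vanishes, whatever colorless bosons accompany it.
The current $j^\mu$ is a color singlet, and the adjoint representation has no
invariant vector.

(ii) A cut with two gluons and nothing else vanishes if the side containing $L$ is
pure QCD. Color conservation forces both gluons to carry the same index $a$. Under
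charge conjugation $A^a_\mu\to\pm A^a_\mu$ and $j^\mu\to-j^\mu$. Hence
$\langle j^\mu A^a_\nu A^a_\rho\rangle$ equals its own negative. The same holds
for a ghost pair.

For $M=\eta^{(\prime)}$, the loop $L$ may also pass through the $s\bar s$ component
of $M$, in which case the $B$ meson annihilates. Rule (i) is unchanged, and so is
rule (ii), because $\phi_s\eta^{(\prime)}$ is $C$-odd. Without gluons in the cut,
this amplitude is proportional to
$p_B^\mu\langle\phi_s\eta^{(\prime)}|J_\mu|0\rangle$. The vector part of $J_\mu$
is conserved and the axial part is $C$-even, so both give zero.

We can therefore write
\begin{equation}
\Am(\bar B\to\phi_sM)=\Am_{\ew}+\mathcal R .\label{split}
\end{equation}
The \emph{electroweak amplitude} $\Am_{\ew}$ collects the diagrams in which the
$\phi_s$ is separated from $B$ and $M$ by cutting one photon, one $Z$, or the two
$W$ bosons of the box. Arbitrary QCD corrections are allowed on each side of the
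cut.

By rules (i) and (ii), the diagrams in the remainder $\mathcal R$ are
$O(\alpha_s^2)$ corrections to electroweak diagrams, or $O(\alpha_s^3)$ corrections
to tree level $W$ exchange. We also place in $\mathcal R$ the $O(\alpha_s(M_W))$
matching correction on the strange line of the box. At leading power in
$\Lambda_{\rm QCD}/m_b$, soft gluons decouple from the emitted meson \cite{BBNS},
and $\alpha_s$ is taken at a perturbative scale. Power corrections involving
gluons across the cut belong to $\mathcal R$.

The three-gluon term is not negligible. It is part of the singlet penguin
amplitude $\alpha_3$. In $B\to K\phi$, QCD factorization gives
$\alpha_3\approx0.002$, against $-\alpha_{3,\rm EW}/2\approx0.004$ \cite{BN}. We
keep $\mathcal R$ whenever we bound a total rate.

\section*{The sum rule}

The $B\to M$ side of each of the three cuts is the same in $\bar B\to\phi_sM$ and
in $\bar B\to M\ell^+\ell^-$. On the other side, a fermion $f=s,\ell$ couples to
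the photon through $Q_f$ and to the $Z$ through $T_3^fP_L-s_W^2Q_f$.

The box is local at the scale $M_W$ and couples to $\bar f\gamma^\mu P_Lf$. Its
coefficient is the same for $s$ and $\ell$. Both have $T_3=-\frac12$, and their
doublet partners in the loop are light, apart from a top quark of negligible
weight $|V_{ts}|^2$.

There are thus two vectors $X_\mu$ and $Y_\mu$, independent of $f$, such that the
sum of the three cuts is
\begin{equation}
\bar f\gamma^\mu\big(T_3^fP_L\,X_\mu+Q_f\,Y_\mu\big)f .\label{XY}
\end{equation}
We never need to compute $X$ or $Y$. They contain the form factors, the dipole
operator, the charm and up quark loops, weak annihilation, and the tails of the
$\rho$ and $\omega$ resonances \cite{HKR}.

The $\phi$ pole of $Y$ must be left out at $q^2=m_\phi^2$. In the nonleptonic
decay it is an electromagnetic self-energy on the external leg. In the
semileptonic decay it is the narrow peak from $B\to M\phi(\to\ell^+\ell^-)$. By
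\emph{nonresonant} we mean that this one pole has been removed.

Write the lepton amplitude as $\bar\ell\gamma^\mu(V_\mu+\gamma_5A_\mu)\ell$, and
let $S_\mu$ be the coefficient of $\bar s\gamma^\mu s$. With $Q_\ell=-1$ and
$Q_s=-\frac13$, Eq.~(\ref{XY}) gives
\begin{equation}
V=-\tfrac14X-Y,\qquad A=\tfrac14X,\qquad S=-\tfrac14X-\tfrac13Y .
\end{equation}
Eliminating $X$ and $Y$ gives $S=(V-2A)/3$. With Eq.~(\ref{fphi}) we obtain, for
each helicity $h$,
\begin{equation}
\boxed{\;\Am_{\ew}^h(\bar B\to\phi_sM)=f_\phi m_\phi\,
\frac{V_h-2A_h}{3}\bigg|_{q^2=m_\phi^2}\;}\label{sumrule}
\end{equation}
where $V_h=\epsilon_h^*\cdot V$ and $A_h=\epsilon_h^*\cdot A$. The relation holds
for $B$ and $\bar B$ separately, charged or neutral. Appendix \ref{A} checks it
against the known Wilson coefficients.

Let $p$ be the momentum of $M$ in the $B$ rest frame, and let
$\|V\|^2=\sum_{h=0,\pm}|V_h|^2$. The rate due to $\Am_{\ew}$ alone is
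\begin{equation}
\Gamma_{\ew}=\frac{p}{8\pi m_B^2}\,f_\phi^2m_\phi^2\,\frac{\|V-2A\|^2}{9}.
\label{Gew}
\end{equation}
For massless leptons, the vector and axial lepton tensors each integrate over the
two-body phase space to $(q^\mu q^\nu-q^2g^{\mu\nu})/6\pi$. Their interference
integrates to zero. Including the measure $dq^2/2\pi$, we have
\begin{equation}
\frac{d\Gamma(\bar B\to M\ell^+\ell^-)}{dq^2}
=\frac{p}{8\pi m_B^2}\,\frac{q^2}{12\pi^2}\big(\|V\|^2+\|A\|^2\big).\label{Gsl}
\end{equation}

For pseudoscalar $M$ there is one helicity, and the dipole and nonlocal terms can
be absorbed in $c_V$. The CKM-independent ratio of Eqs.~(\ref{Gew}) and
(\ref{Gsl}) is then set by $C_9^{\rm eff}$ and $C_{10}$. As representative SM
values we use $C_{10}=-4.15$ and $C_9^{\rm eff}=3.8$. The latter is
$C_9\simeq4.3$ plus a dipole term of about $-0.5$.

\section*{\boldmath $B_d\to\phi\eta^{(\prime)}$ and $B_d\to\phi\pi^0$}

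As in Refs.~\cite{Moh,GR}, we describe the physical mesons by two-state mixing,
\begin{equation}
\phi=\cos\delta\,\phi_s+\sin\delta\,\omega_q,\qquad
\omega=\cos\delta\,\omega_q-\sin\delta\,\phi_s ,\label{mix}
\end{equation}
and neglect the $\omega$--$\phi$ mass difference in the mixing terms. This model is
used only to pass from $\phi_s$ to the physical $\phi$. It gives
$\Am(\phi M)=\Am(\phi_sM)/\cos\delta+\tan\delta\,\Am(\omega M)$.

The square root of a CP averaged branching fraction is a norm on the set of $B$
and $\bar B$ helicity amplitudes. The triangle inequality therefore yields
\begin{equation}
\sqrt{\Br(\phi M)}\le\frac{\sqrt{\Br_{\ew}}+\sqrt{\Br_{\mathcal R}}}{\cos\delta}
+\tan\delta\,\sqrt{\Br(\omega M)} ,\label{triP}
\end{equation}
where $\Br_{\mathcal R}$ is the branching fraction due to $\mathcal R$ alone. The
last term is taken from experiment, so it includes any NP in $B_d\to\omega M$.

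For $M=\pi^0$ the neutral mode $\omega\pi^0$ must be used. The isospin factor
$1/\sqrt2$ between $\phi\pi^0$ and $\phi\pi^-$, applied to the mixing amplitude in
Ref.~\cite{Moh}, is valid only for $\Delta I=\frac12$ transitions. The tree
amplitude of $B^-\to\omega\pi^-$ also has a $\Delta I=\frac32$ part.

\section*{\boldmath $B_d\to\phi\omega$}

Inverting Eq.~(\ref{mix}) for both mesons gives
\begin{equation}
\cos2\delta\,\Am(\phi\omega)=\Am(\phi_s\omega_q)
+\tfrac12\sin2\delta\,[\Am(\omega\omega)-\Am(\phi\phi)] .
\end{equation}
The rates into identical mesons carry a symmetry factor $\frac12$. Hence
\begin{equation}
\sqrt{\Br(\phi\omega)}\le\frac{\sqrt{\Br_{\ew}}+\sqrt{\Br_{\mathcal R}}}{\cos2\delta}
+\frac{\tan2\delta}{\sqrt2}\Big[\sqrt{\Br(\omega\omega)}+\sqrt{\Br(\phi\phi)}\Big].
\label{triV}
\end{equation}

\section{New-Physics Contributions}\label{NPC}

Mixing with any number of singlet down quarks produces a coupling $U_{bd}$ of the
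$Z$ to $\bar d_L\gamma^\mu b_L$. Vector like doublets produce a right handed
coupling $U_{bd}^R$. Tree level exchange gives
\begin{equation}
\mathcal H_Z=\frac{4G_F}{\sqrt2}\,
\big[\bar d\gamma^\mu(U_{bd}P_L+U^R_{bd}P_R)b\big]
\sum_f\bar f\gamma_\mu\big(T_3^fP_L-s_W^2Q_f\big)f .\label{HZ}
\end{equation}
We neglect the small shifts of the diagonal $Z$ couplings and box diagrams with
heavy quarks.

The second current in Eq.~(\ref{HZ}) has the form (\ref{XY}). The new couplings
thus change $X$ and $Y$ but leave the sum rule intact. The same is true of
arbitrary new photon penguins and photon dipole operators. By rule (i),
$\mathcal H_Z$ enters $\mathcal R$ only at relative order $\alpha_s^2$. The leading
logarithm of this term is about $3\%$ (Appendix \ref{A}).

\subsection{Constraint from the semileptonic modes $B\to M\ell^+\ell^-$}

The triangle and Cauchy--Schwarz inequalities give
\begin{equation}
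\|V-2A\|^2\le\big(\|V\|+2\|A\|\big)^2\le5\big(\|V\|^2+\|A\|^2\big).\label{CS}
\end{equation}
Dividing Eq.~(\ref{Gew}) by Eq.~(\ref{Gsl}), we reach our main result,
\begin{equation}
\boxed{\;\Gamma_{\ew}(B\to\phi_sM)\le\frac{20\pi^2}{3}\,f_\phi^2\;
\frac{d\Gamma(B\to M\ell^+\ell^-)}{dq^2}\bigg|^{\rm nonres}_{q^2=m_\phi^2}\;}
\label{bound}
\end{equation}
It holds for all complex $U_{bd}$ and $U^R_{bd}$, and for any size of the nonlocal
terms. It is linear in the rates, so it also holds after CP averaging.

\emph{The constant is optimal.} Equality requires $A_h=-2V_h$ for every $h$. For
$U^R_{bd}=0$, Eq.~(\ref{HZ}) gives
\begin{equation}
c_A=c_A^{\SM}-\tfrac12U_{bd},\qquad c_V=c_V^{\SM}+\tfrac12\kappa\,U_{bd},\qquad
\kappa=1-4s_W^2 .\label{shifts}
\end{equation}
The combination $c_G\equiv c_V+\kappa c_A$ is independent of $U_{bd}$, while $c_A$
can take any complex value. For a $\bar B$ decay into a pseudoscalar, the choice
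$c_A=-2c_G/(1-2\kappa)$ gives $c_A=-2c_V$ and saturates the bound.

\emph{The SM nearly saturates it.} For pseudoscalar $M$, the ratio of the two sides
of Eq.~(\ref{bound}) is
\begin{equation}
\frac{|C_9^{\rm eff}-2C_{10}|^2}{5\,(|C_9^{\rm eff}|^2+|C_{10}|^2)}=0.92 .
\end{equation}
This ratio stays between $0.87$ and $0.98$ for $3\le C_9^{\rm eff}\le4.5$. It is
$0.87$ if $C_9^{\rm eff}=3.8$ is given a phase of $30^\circ$. Over these ranges,
no $Z$ coupling can raise $\Gamma_{\ew}$ by more than $15\%$ relative to the
dilepton spectrum.

\emph{Muon mass.} For massive leptons, $\|V\|^2$ and $\|A\|^2$ in Eq.~(\ref{Gsl})
acquire the weights $w_V=\beta(3-\beta^2)/2$ and $w_A=\beta^3$, where
$\beta^2=1-4m_\ell^2/q^2$. A nonnegative timelike term is also added. The weighted
Cauchy--Schwarz inequality replaces the $5$ in Eq.~(\ref{CS}) by $1/w_V+4/w_A$,
which is $5.27$ for muons. With $f_\phi=0.233$~GeV,
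\begin{equation}
\Br_{\ew}(B\to\phi_sM)\le3.77\ {\rm GeV}^2\times
\frac{d\Br(B\to M\mu^+\mu^-)}{dq^2}\bigg|^{\rm nonres}_{m_\phi^2}.\label{boundmu}
\end{equation}

The available data are binned, so applying Eq.~(\ref{boundmu}) needs an estimate of
the spectrum at $m_\phi^2$. For $B^+\to\pi^+\mu^+\mu^-$ and $1<q^2<6$~GeV$^2$,
LHCb found $(0.91^{+0.21}_{-0.20}\pm0.03)\times10^{-9}$~GeV$^{-2}$ \cite{LHCb15}.
Using the $2\sigma$ upper value at $m_\phi^2$, we obtain
\begin{equation}
\Br_{\ew}(B^+\to\phi_s\pi^+)\lesssim5.1\times10^{-9},\qquad
\Br_{\ew}(B_d\to\phi_s\pi^0)\lesssim2.3\times10^{-9}.\label{pions}
\end{equation}
The second number neglects the isospin asymmetry of the spectrum. Both numbers
roughly double if we use the bin $0.1<q^2<2$~GeV$^2$, which includes the $\rho$ and
$\omega$ peaks. The newer measurement \cite{LHCb26} supersedes these data and is
consistent with them. We have not used its bin values, and Eq.~(\ref{pions})
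scales linearly with the input.

To reach the $\phi\pi^0$ limit in Eq.~(\ref{limits}), the electroweak amplitude
would need a $B_d\to\pi^0\mu^+\mu^-$ spectrum of $4\times10^{-8}$~GeV$^{-2}$. This
is about a hundred times the value implied by the charged mode.

\subsection{Constraint from the leptonic mode $B_d\to\mu^+\mu^-$}

We now specialize to the VLDQ model, where $U^R_{bd}=0$. For pseudoscalar $M$ with
form factor $F_M$ at $q^2=m_\phi^2$, Eq.~(\ref{Gew}) becomes
\begin{equation}
\Br_{\ew}=N_M^2\,|c_S|^2,\qquad
N_M^2=\frac{\tau_BG_F^2f_\phi^2F_M^2\,p^3}{4\pi},\qquad
c_S=\frac{c_G-(3-4s_W^2)\,c_A}{3}.\label{BewP}
\end{equation}
The coefficient $c_A$ is measured directly by
\begin{equation}
\Br(B_d\to\mu^+\mu^-)=\frac{\tau_BG_F^2f_B^2m_Bm_\mu^2}{4\pi}
\sqrt{1-\frac{4m_\mu^2}{m_B^2}}\;|c_A|^2=0.0534\,|c_A|^2 .\label{Bmm}
\end{equation}

Let $R_{\ew}$ and $R_{\mu\mu}$ be these two rates divided by their SM values, at
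fixed CKM elements. Define
\begin{equation}
u=\frac{U_{bd}}{2c_A^{\SM}},\qquad
k=-\frac{(3-4s_W^2)\,c_A^{\SM}}{3c_S^{\SM}} .
\end{equation}
Then $R_{\mu\mu}=|1-u|^2$ and $R_{\ew}=|1-ku|^2$. Substituting
$-2\,{\rm Re}\,u=R_{\mu\mu}-1-|u|^2$ in the second expression gives
\begin{equation}
R_{\ew}=1+{\rm Re}\,k\,(R_{\mu\mu}-1)-\big({\rm Re}\,k-|k|^2\big)|u|^2
+2\,{\rm Im}\,k\;{\rm Im}\,u .\label{identity}
\end{equation}
Moreover $1-ku=(1-k)+k(1-u)$, and the phase of $1-u$ is free at fixed
$R_{\mu\mu}$. Therefore $\sqrt{R_{\ew}}$ fills exactly the interval
\begin{equation}
\Big|\,|k|\sqrt{R_{\mu\mu}}-|1-k|\,\Big|\le\sqrt{R_{\ew}}\le
|k|\sqrt{R_{\mu\mu}}+|1-k| .\label{range}
\end{equation}

The SM values of section \ref{SMP} give $k=0.71$. For real $k$ the same formulas
hold for $B$ and $\bar B$, and hence for the CP average. Since $0<k<1$,
Eq.~(\ref{identity}) then shows that \emph{at a fixed leptonic rate, the
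electroweak rate decreases as $|U_{bd}|$ grows}.

LHCb has now reported evidence for the leptonic decay, with
$\Br(B_d\to\mu^+\mu^-)=(1.14^{+0.42}_{-0.39}\pm0.05)\times10^{-10}$
\cite{LHCbmm}. The SM value is $1.03\times10^{-10}$ \cite{BBS}, which corresponds
to $|c_A^{\SM}|=4.39\times10^{-5}$. The $2\sigma$ upper value $2.0\times10^{-10}$
gives $|c_A|\le6.12\times10^{-5}$ and $R_{\mu\mu}\le1.94$. For $k=0.71$ we find
\begin{equation}
R_{\ew}\le1.64,\qquad |U_{bd}|\le2.1\times10^{-4},\qquad
R_{\ew}<1\ \ {\rm for}\ \ |U_{bd}|>1.6\times10^{-4}.\label{VLDQnum}
\end{equation}
The maximum occurs at the small coupling $|U_{bd}|\simeq3.5\times10^{-5}$. It
varies from $1.53$ to $1.73$ for $0.6\le k\le0.8$. The two largest benchmarks of
Ref.~\cite{Moh}, $2.0\times10^{-4}$ and $2.2\times10^{-4}$, are thus either
excluded or lower the electroweak rate.

\subsection{Impact on the nonleptonic modes}

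The total rates also contain the mixing term and $\mathcal R$. Either may interfere
with $\Am_{\ew}$, so Eq.~(\ref{VLDQnum}) does not bound their enhancement. We use
Eqs.~(\ref{triP}) and (\ref{triV}) instead. Two hadronic quantities are not
measured, and for them we \emph{assume}
\begin{equation}
|c_G|\le6\times10^{-5},\qquad
\sqrt{\Br_{\mathcal R}}\le N_M\times6\times10^{-5}.\label{allow}
\end{equation}
The first allowance is $1.6$ times the SM estimate
$|c_G|\simeq3.7\times10^{-5}$. The second is more than three times the estimate
$|\lambda_t\alpha_3|\simeq1.7\times10^{-5}$, and it exceeds the whole SM
electroweak term $|c_S^{\SM}|\simeq4.3\times10^{-5}$. Neither is a proved bound.

\subsubsection*{$B_d\to\phi\eta^{(\prime)}$ and $B_d\to\phi\pi^0$:}

Equations (\ref{BewP}), (\ref{Bmm}) and (\ref{allow}) give
\begin{equation}
|c_S|\le\tfrac13\,(6+2.076\times6.12)\times10^{-5}=6.24\times10^{-5}
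\end{equation}
for every allowed $U_{bd}$. The inputs of Appendix \ref{B} then lead to the first
three rows of Table \ref{tab}. The $\phi\pi^0$ entry is independent of
Eq.~(\ref{pions}). It is weaker, partly because it uses an upper value of the form
factor.

\subsubsection*{$B_d\to\phi\omega$:}

We define $F_\omega$ to include all three helicities, and read the allowance on
$c_G$ as a bound on the corresponding helicity norm. The transverse amplitudes
also contain the photon pole \cite{BRY}, which we add separately. It is the real
photon amplitude multiplied by $eQ_sf_\phi/m_\phi$. Neglecting its small
dependence on $q^2$, it adds at most
\begin{equation}
\frac{\sqrt{4\pi\alpha}}{3}\,\frac{f_\phi}{m_\phi}\sqrt{\Br(B_d\to\omega\gamma)}
\le2.1\times10^{-5}
\end{equation}
to $\sqrt{\Br_{\ew}}$. The result is the last row of Table \ref{tab}.

\begin{table}
\caption{Upper limits in the VLDQ model under the assumptions (\ref{mix}) and
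(\ref{allow}). Columns 3--5 are the terms of Eqs.~(\ref{triP}) and (\ref{triV}), in
units of $10^{-5}$. All inputs are at their upper values and all terms add in
phase. The entries are not confidence intervals.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline\hline
Mode & $N_M$ & $\sqrt{\Br_{\ew}}$ & $\sqrt{\Br_{\mathcal R}}$ & Mixing &
Total $\Br$ & Expt.\ limit\\
\hline
$B_d\to\phi\eta$ & 1.07 & 6.7 & 6.4 & 7.7 & $4.4\times10^{-8}$ & $5\times10^{-7}$\\
$B_d\to\phi\eta'$ & 0.80 & 5.1 & 4.9 & 8.3 & $3.4\times10^{-8}$ & $5\times10^{-7}$\\
$B_d\to\phi\pi^0$ & 1.18 & 7.4 & 7.1 & 4.2 & $3.5\times10^{-8}$ & $1.5\times10^{-7}$\\
$B_d\to\phi\omega$ & 1.36 & 10.6 & 8.2 & 13.6 & $1.1\times10^{-7}$ & $7\times10^{-7}$\\
\hline\hline
\end{tabular}
\end{table}

The electroweak term alone gives at most $(2.5\text{--}5.5)\times10^{-9}$ in the
pseudoscalar modes and $1.1\times10^{-8}$ in $\phi\omega$. Most of each total
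limit is hadronic. Replacing $\delta=3.32^\circ$ by the larger value $4.64^\circ$
considered in Ref.~\cite{GR} raises the totals by less than $40\%$.

\section{Conclusion}\label{CON}

The strange quark and the charged lepton have the same weak isospin and differ in
electric charge. This fixes the electroweak amplitude of $B\to\phi M$ in terms of
$B\to M\ell^+\ell^-$, including the nonlocal photon terms. The resulting bound
(\ref{bound}) is optimal and needs no form factor. It applies to every model whose
flavor change reaches these fermions through the $Z$ and the photon.

In the VLDQ model, present data allow the electroweak rate of the pseudoscalar
modes to grow by a factor of only about $1.6$. The limits on the total rates depend
on the mixing model and on the allowances (\ref{allow}), and they lie well below
the direct searches. A signal near the present experimental limits could not come
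from a $Zbd$ coupling. It would require either OZI violation far above current
estimates, or an interaction that violates Eq.~(\ref{XY}), such as a leptophobic
$Z'$.

\appendix

\section{Checks against the known Wilson coefficients}\label{A}

In the standard basis of four-quark operators \cite{BBL}, the factorizable
coefficient of the color singlet current $\bar s\gamma^\mu s$ is
\begin{equation}
a_s=C_3+C_5+\tfrac13(C_4+C_6)
-\tfrac12\big[C_7+C_9+\tfrac13(C_8+C_{10})\big].
\end{equation}
In this appendix the semileptonic coefficients carry a superscript $\ell$.

\emph{Electroweak matching.} In terms of the Inami--Lim functions, the electroweak
parts of the coefficients at $M_W$ are \cite{BBL}
\begin{equation}
C_3=\frac{\alpha}{6\pi}\frac{2B_0+C_0}{s_W^2},\qquad
C_7=\frac{\alpha}{6\pi}(4C_0+\tilde D_0),\qquad
C_9=C_7+\frac{\alpha}{6\pi}\frac{10B_0-4C_0}{s_W^2}.
\end{equation}
The semileptonic coefficients are $C_{10}^\ell=-(C_0-B_0)/s_W^2$ and
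$C_9^\ell=-C_{10}^\ell-4C_0-\tilde D_0$. Therefore
\begin{equation}
a_s=\frac{\alpha}{2\pi}\Big[\frac{C_0-B_0}{s_W^2}-\frac{4C_0+\tilde D_0}{3}\Big]
=\frac{\alpha}{2\pi}\,\frac{C_9^\ell-2C_{10}^\ell}{3},
\end{equation}
as Eq.~(\ref{sumrule}) requires.

\emph{$Z$ exchange.} The new coefficients are
$(C_3,C_7,C_9)=\big(\frac16,\frac23s_W^2,-\frac23(1-s_W^2)\big)U_{bd}/\lambda_t$
\cite{Moh}. They give $\lambda_ta_s=(3-4s_W^2)U_{bd}/6$. This agrees with the
shift of $(c_V-2c_A)/3$ obtained from Eq.~(\ref{shifts}).

\emph{Gluon counting.} At leading logarithmic order,
$C(\mu)=\exp(-\xi\gamma^T)\,C(M_W)$, where
$\xi=\frac{3}{46}\ln[\alpha_s(\mu)/\alpha_s(M_W)]\simeq0.04$ at $\mu=m_b$. On
$O_1,\dots,O_6$, the matrix $\gamma$ \cite{BBL} consists of the blocks
\begin{equation}
\begin{pmatrix}-2&6\\6&-2\end{pmatrix},\qquad
\begin{pmatrix}-2&6\\6&-2\end{pmatrix},\qquad
\begin{pmatrix}2&-6\\0&-16\end{pmatrix},
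\end{equation}
plus the penguin term $n_iP_j$. Here $n=(0,1,2,5,0,5)$ and
$P=(0,0,-\frac29,\frac23,-\frac29,\frac23)$. The QCD part of $a_s$ is $v\cdot C$
with $v=(0,0,1,\frac13,1,\frac13)$. Since $P\cdot v=P\cdot\gamma v=0$,
\begin{equation}
\gamma v=\big(0,0,0,\tfrac{16}3,0,-\tfrac{16}3\big),\qquad
\gamma^2v=\big(0,0,32,-\tfrac{32}3,32,\tfrac{256}3\big),\qquad
(\gamma^3v)_2=\tfrac{320}{9}.
\end{equation}

The tree operator $O_2$ thus first contributes at third order, with
$-\frac{160}{27}\xi^3\simeq-4\times10^{-4}$, in agreement with rule (ii). The
operators $O_7,\dots,O_{10}$ have the same blocks as $O_5,O_6,O_3,O_4$, and their
penguin mixing is again proportional to $P$. The color singlet operators generated
by the $Z$ are therefore multiplied by $1+16\xi^2+O(\xi^3)\simeq1.03$. There is no
linear term, in agreement with rule (i).

\section{The parameters used in the estimates}\label{B}

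We take $G_F=1.166\times10^{-5}$~GeV$^{-2}$, $\tau_{B_d}=1.519$~ps,
$\tau_{B_d}/\tau_{B^+}=0.93$, $f_B=0.1905$~GeV and $s_W^2=0.231$. We also use
$\delta=3.32^\circ$ \cite{Moh} and $f_\phi=0.233$~GeV \cite{BSZ}. The value
$|\lambda_t|=8.6\times10^{-3}$ enters only in the comparison below
Eq.~(\ref{allow}). For $M=\eta,\eta',\pi^0,\omega$ the momenta are
$p=2.51,\,2.45,\,2.54,\,2.48$~GeV.

The form factor $F_M$ is defined by
\begin{equation}
\sum_h\big|\epsilon_h^{*\mu}\langle M|\bar d\gamma_\mu(1-\gamma_5)b|\bar B\rangle
\big|^2=\frac{4m_B^2p^2}{q^2}\,F_M^2 .
\end{equation}
At $q^2=0$ we use $f_+^{\eta}=0.168^{+0.041}_{-0.047}$ and
$f_+^{\eta'}=0.130^{+0.036}_{-0.032}$ \cite{DM}, $f_+^\pi=0.307\pm0.020$
\cite{HKR}, and $A_0^\omega=0.328\pm0.048$ \cite{BSZ}. The last two need a factor
$1/\sqrt2$ for the neutral meson.

For the $\omega$, the transverse form factors are
\begin{equation}
H_\pm=(m_B+m_\omega)A_1^\omega\mp\frac{2m_Bp}{m_B+m_\omega}V^\omega ,
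\end{equation}
with $A_1^\omega=0.243$ and $V^\omega=0.304$ \cite{BSZ}. They increase
$F_\omega^2$ by the fraction $m_\phi^2(H_+^2+H_-^2)/(2m_Bp\,A_0^\omega)^2=0.11$.
We add one standard deviation to each value at $q^2=0$, and allow $7\%$ for the
rise to $m_\phi^2$. This gives
\begin{equation}
F_\eta=0.23,\qquad F_{\eta'}=0.18,\qquad F_{\pi^0}=0.25,\qquad F_\omega=0.30 .
\end{equation}

For the measured $B_d$ modes we use $2\sigma$ upper values or the published limits
\cite{PDG,Belle,LHCbpp}:
\begin{equation}
\begin{aligned}
\Br(\omega\eta)&\le1.74\times10^{-6},& \Br(\omega\eta')&\le2.0\times10^{-6},&
\Br(\omega\pi^0)&\le5\times10^{-7},\\
\Br(\omega\omega)&\le2.2\times10^{-6},& \Br(\phi\phi)&\le2.8\times10^{-8},&
\Br(\omega\gamma)&\le8\times10^{-7}.
\end{aligned}
\end{equation}

\end{document}
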